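# Twists of Supersymmetric Yang–Mills Theory from One Canonical Transformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the classification, due to Elliott, Safronov and Williams, of the twists of supersymmetric Yang–Mills theories in dimensions $2\le d\le 10$. For an arbitrary supercharge we write down a canonical transformation which splits the twisted BV action into an equivariant Chern–Simons action and a free action. The computation does not depend on the dimension or on the matter content. The classification, with its gradings, twisting homomorphisms and Hodge families, is then read off from an exterior algebra on five generators.

## Introduction

In this paper we reprove the main theorem of [ESW], which identifies every twist of super Yang–Mills theory with a holomorphic-topological Chern–Simons or BF theory. The original proof first establishes supersymmetry, using composition algebras. It then computes ten twists or families of twists in components and obtains the others by dimensional reduction. We replace these steps by one identity between action functionals.

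### Supersymmetric Twists

Regard a supercharge $Q$ as a ten-dimensional spinor and put $v=\frac12\Gamma(Q,Q)$. Then $Q$ squares to zero in dimension $d$ exactly when $v$ is orthogonal to spacetime. We call $Q$ **pure** if $v=0$ and **impure** otherwise. The proof has three steps.

1. In a suitable Fock basis, every supercharge has the form $Q=1+\iota_v(\theta^1\cdots\theta^5)$.
2. For such a $Q$, an explicit canonical transformation turns the twisted action into the Chern–Simons action with differential $\theta^i\partial_i+\iota_v$, plus a free action which is acyclic when $Q$ squares to zero.
3. Theories with matter are the invariant parts of the ten-dimensional theory under a group $H$, for a larger gauge algebra. The same transformation therefore applies to them.

### The Relationship to Earlier Work

The closest precursor is Baulieu [B], who obtained the ten-dimensional action by gauge fixing holomorphic Chern–Simons theory. The functional $\Psi$ of Lemma 3.6 is essentially his gauge fermion. The point here is that the same $\Psi$ works for every supercharge once $\iota_v$ is added to the differential, and that it extends to an exact splitting of the whole BV theory. The last step of this splitting is a form of Kalkman's change of variables [Ka]. Differentials of the form $d+\iota_v$ are treated in the BV formalism in [BCQZ].

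Hahner and Paquette [HP1] compute the pure and impure twists in dimensions 0 and 1. In [HP2] they use a canonical transformation to put the impure twist of the matrix model in cohomological form. Saberi and Williams [SW] treat holomorphic twists uniformly by starting from pure spinor superfields instead of the component action. We need no superfield model and no homotopy transfer.

The description of reduced theories by odd variables appears in [CL], and the normal form for spinors goes back to [I]. Obtaining matter by an orbifold projection is standard for quiver theories [DM]. To reach arbitrary representations we use a graded Lie algebra constructed by Kac [K]. No statement of [ESW] is used in the proofs.

### Summary of Twisted Super Yang–Mills Theories

Fix a Lie algebra $\mathfrak g$ with a nondegenerate invariant symmetric form $\kappa$. Matter takes values in a symplectic representation $U$ or in an arbitrary representation $R$. Write $Z=\mathbb C^a\times\mathbb R^b_{\rm dR}$, let $\mathcal K$ be the canonical bundle of $\mathbb C^a$, and put $\mathcal U=(U\otimes\mathcal K^{1/2})/\!/\mathfrak g$. The remaining notation is recalled in Section 1.3.

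| Row | Supersymmetry | $d$ | $a+b$ | Pure twist | Hodge family |
|---|---|---|---|---|---|
| 1 | 16 supercharges | $10,\dots,5$ | 5 | $\mathrm{Map}(Z,B\mathfrak g)$ | |
| 2 | 16 | $8,\dots,4$ | 4 | $T^*[-1]\mathrm{Map}(Z,B\mathfrak g)$ | $\mathrm{Map}(Z,B\mathfrak g_{\rm Hod})$ |
| 3 | 16 | $6,5,3$ | 3 | $T^*[-1]\mathrm{Map}(Z,\mathfrak g/\mathfrak g)$ | $\mathrm{Map}(Z,(\mathfrak g/\mathfrak g)_{\rm Hod})$ |
| 4 | 16 | 4 | 3 | $T^*[-1]\mathrm{Map}(\mathbb C_{\rm Dol}\times\mathbb R^2_{\rm dR},B\mathfrak g)$ | $\mathrm{Map}(\mathbb C_{\rm Dol}\times\mathbb R^2_{\rm dR},B\mathfrak g_{\rm Hod})$ |
| 5 | 16 | 4 | 2 | $T^*[-1]\mathrm{Map}(\mathbb C^2_{\rm Dol},B\mathfrak g)$ | $\mathrm{Map}(\mathbb C^2_{\rm Dol},B\mathfrak g_{\rm Hod})$ |
| 6 | 16 | 3 | 2 | $T^*[-1]\mathrm{Map}(\mathbb C_{\rm Dol}\times\mathbb R_{\rm dR},\mathfrak g/\mathfrak g)$ | |
| 7 | 16 | 2 | 2 | $T^*[-1]\mathrm{Map}(\mathbb R^2_{\rm dR},T^*(\mathfrak g/\mathfrak g))$ | $\mathrm{Map}(\mathbb R^2_{\rm dR},T^*(\mathfrak g/\mathfrak g)_{\rm Hod})$ |
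| 8 | 16 | 2 | 1 | $T^*[-1]\mathrm{Map}(\mathbb C_{\rm Dol},T[1]\,\mathfrak g/\mathfrak g)$ | |
| 9 | 8 | $6,\dots,3$ | 3 | $\mathrm{Sect}(Z,\mathcal U)$ | |
| 10 | 8 | $4,3,2$ | 2 | $T^*[-1]\mathrm{Sect}(Z,\mathcal U)$ | $\mathrm{Sect}(Z,\mathcal U_{\rm Hod})$ |
| 11 | 8 | 2 | 1 | $T^*[-1]\mathrm{Sect}(\mathbb C,T[1]\,\mathcal U)$ | |
| 12 | 4 | $4,3,2$ | 2 | $T^*[-1]\mathrm{Map}(Z,R/\mathfrak g)$ | |
| 13 | 4 | 2 | 1 | $T^*[-1]\mathrm{Map}(\mathbb C,T[1]\,R/\mathfrak g)$ | $T^*[-1]\mathrm{Map}(\mathbb C,(R/\mathfrak g)_{\rm Hod})$ |
| 14 | $(4,0)$ | 2 | 1 | $T^*[-1]\mathrm{Sect}(\mathbb C,\mathcal U)$ | |
| 15 | $(2,0)$ | 2 | 1 | $T^*[-1]\mathrm{Map}(\mathbb C,R/\mathfrak g)$ | |
| 16 | $(\mathcal N,0)$, no matter | 2 | 1 | holomorphic BF with $\mathcal N-2$ adjoint free fermions | |

**Main Theorem** ([ESW]). *Let $Q$ be a square-zero supercharge of one of these theories on $\mathbb R^d$.*

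1. *If $Q$ is impure, then it is topological and the twist is perturbatively trivial.*
2. *If $Q$ is pure, write $d=2a+b$, where $a+b$ is the number of invariant directions. The twist is perturbatively equivalent to the theory in the table. (For supercharges of the opposite R-charge, $R$ is replaced by $R^*$.)*
3. *Each Hodge family is the twist by a line $Q_t$ of square-zero supercharges, pure at $t=0$ and impure otherwise.*
4. *The equivalences are $\mathbb Z$-graded, except in rows 1 and 9. They are $\mathrm{MU}(a)\times\mathrm{Spin}(b)$-equivariant, with $\mathrm{SU}(a)$ in place of $\mathrm{MU}(a)$ in row 1 and for the families in rows 2 and 3.*
5. *If $U=T^*R$, then row 9 is $\mathbb Z$-graded and equals $T^*[-1]\mathrm{Map}(Z,R/\mathfrak g)$. In the pure twist of row 10, $U$ may be regraded to $U[2n]$ for any $n\in\mathbb Z$.*

In row 16 every square-zero supercharge counts as pure. The other theories considered in [ESW], with 3d $\mathcal N=1$ or 2d $\mathcal N=(1,1),(1,0)$ supersymmetry, have no square-zero supercharges. Section 4.3 matches the pure and impure supercharges with the names of the orbits in [ES, ESW].

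### Outline of the Paper

Part I defines the theories and proves the splitting, Theorem 3.3. Part II deduces the Main Theorem by linear algebra.

# Part I. Supersymmetric Gauge Theory

## 1. The BV Formalism

### 1.1. Conventions

Spacetime is $M=\mathbb R^d$ and all fields are complex. Local functionals are taken modulo total derivatives, and integral signs are omitted. Signs follow the Koszul rule for the total parity, and repeated indices are summed.

A **perturbative equivalence** is a morphism between the local $L_\infty$ algebras of BV fields which respects the pairings and is a quasi-isomorphism on the underlying complexes. A theory is **perturbatively trivial** if its complex is acyclic.

### 1.2. Canonical Transformations

Write $\Phi$ for the fields, including the ghost, and $\Phi^*$ for the antifields. For an odd vector field $\delta$ on the space of fields, let $\Theta(\delta)=\sum(\Phi^*,\delta\Phi)$. We normalize the BV bracket so that $\Theta(\delta)$ generates the cotangent lift of $\delta$. All our actions have the form
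$$S=S_0+\Theta(\delta)+S_2,$$
where $S_0$ does not involve antifields and $S_2$ is a constant quadratic form in them.

We use two standard kinds of canonical transformation. The first is the cotangent lift of a change of fields. It preserves $\Theta$, so it rewrites $\delta$ in the new variables.

The second is the **shift** by an odd local functional $\Psi(\Phi)$. This is the substitution $\Phi^*\mapsto\Phi^*-\nabla\Psi$, where $\sum(\nabla\Psi,\delta\Phi)=\delta\Psi$ for all $\delta$. It fixes $S_2$ and replaces
$$S_0\mapsto S_0-\delta\Psi+S_2(\nabla\Psi),\qquad \Theta(\delta)\mapsto\Theta(\delta)-2S_2(\Phi^*,\nabla\Psi).\tag{1}$$

### 1.3. Examples of Classical Field Theories

For a dg Lie algebra $\mathfrak k$, the symbol $\mathrm{Map}(Z,B\mathfrak k)$ stands for the local dg Lie algebra $\Omega^{0,\bullet}(\mathbb C^a)\otimes\Omega^\bullet(\mathbb R^b)\otimes\mathfrak k$. We write $\mathrm{Sect}$ when summands of $\mathfrak k$ are twisted by powers of $\mathcal K$. We write $\mathbb C^a_{\rm Dol}$ when $\Omega^{0,\bullet}$ is replaced by $(\Omega^{\bullet,\bullet},\bar\partial)$.

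With an invariant pairing on $\mathfrak k$ this is a **generalized Chern–Simons theory**. For a local dg Lie algebra $\mathcal L$, the theory $T^*[-1]\mathcal L=\mathcal L\ltimes\mathcal L^![-3]$ is a **generalized BF theory**.

The targets we need are
$$R/\mathfrak g=B(\mathfrak g\oplus R[-1]),\qquad U/\!/\mathfrak g=B(\mathfrak g\oplus U[-1]\oplus\mathfrak g^*[-2]),$$
where the bracket $U\otimes U\to\mathfrak g^*$ is the moment map, and $T^*(\mathfrak g/\mathfrak g)=(\mathfrak g\oplus\mathfrak g^*)/\!/\mathfrak g$. If $\eta_\pm$ are odd variables of degree $\pm1$, then
$$\mathfrak k/\mathfrak k=B\mathfrak k[\eta_+],\qquad T[1]B\mathfrak k=B\mathfrak k[\eta_-],\qquad (B\mathfrak k)_{\rm Hod}=B\big(\mathfrak k[\eta_-],\,t\,\partial/\partial\eta_-\big).\tag{2}$$

## 2. Supersymmetry

### 2.1. Spinors

Let $V=\mathbb C^{10}=L\oplus L^\vee$, where $L$ and $L^\vee$ are isotropic with dual bases $e_i$ and $f^i$. The spinor module is the exterior algebra $\Lambda$ on odd variables $\theta^1,\dots,\theta^5$. Clifford multiplication is
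$$\gamma(f^i)=\theta^i,\qquad\gamma(e_i)=\iota_i=\partial/\partial\theta^i.$$
We put $S_+=\Lambda^{\rm even}$, $S_-=\Lambda^{\rm odd}$ and $\vartheta=\theta^1\cdots\theta^5$.

Let $T(s)$ be the coefficient of $\vartheta$ in $s$, written on the left. Let $s\mapsto s^t$ be reversal, which acts by $-1$ in degrees 2 and 3 and by $+1$ otherwise. The invariant pairings are
$$(s,s')=T(s^ts'),\qquad (\Gamma(s,s'),u)=(s,\gamma(u)s').$$

A **frame** is a choice of such bases together with a vacuum $1\in S_+$ satisfying $(1,\vartheta)=1$. These formulas hold in every frame. The subgroup $\mathrm{SL}(L^\vee)\subset\mathrm{Spin}(V)$ acts on $\Lambda$ in the natural way.

### 2.2. Less Supersymmetry

We use the following result of Kac [K, Propositions 4 and 7], in the form worked out in [R, §§2.1, 3.1].

**Proposition 2.1.** *Let $R$ be a finite-dimensional representation of $\mathfrak g$. There is a $\mathbb Z$-graded Lie algebra $\hat{\mathfrak g}$ with finite-dimensional components such that $\hat{\mathfrak g}_0=\mathfrak g$, $\hat{\mathfrak g}_1=R$ and $\hat{\mathfrak g}_{-1}=R^*$ as $\mathfrak g$-modules. It is the universal graded Lie algebra generated by these three pieces, where the bracket $R\otimes R^*\to\mathfrak g$ is dual to the action. The form $\kappa$ and the duality pairing extend uniquely to an invariant symmetric form $\kappa$ of degree zero on $\hat{\mathfrak g}$.*

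By universality, an orthogonal $\mathfrak g$-automorphism of $R\oplus R^*$ which preserves or exchanges the summands extends to an automorphism of $(\hat{\mathfrak g},\kappa)$.

For a symplectic representation $U$ we take $R=U$, so that $R\oplus R^*=U\otimes\mathbb C^2$ with the product of the two symplectic forms. The normalizer $H_0$ of the diagonal torus in $\mathrm{SL}_2$ then acts on $\hat{\mathfrak g}$.

Each supersymmetry algebra corresponds to an integer $m$ and a group $H$. This group acts with determinant one on $\theta^{m+1},\dots,\theta^5$, and it acts on $\hat{\mathfrak g}$. In the two torus cases below, $\mathrm{diag}(t_{m+1},\dots,t_5)$ acts on $\hat{\mathfrak g}_n$ by $t_5^{-n}$. In the last case, $\mathrm{SL}_2$ acts trivially on $\hat{\mathfrak g}$.

| Supersymmetry | $m$ | $H$ | $(\Lambda[\theta^{m+1},\dots,\theta^5]\otimes\hat{\mathfrak g})^H$ |
|---|---|---|---|
| 10d $(1,0)$ | 5 | trivial, with $\hat{\mathfrak g}=\mathfrak g$ | $\mathfrak g$ |
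| 6d $(1,0)$ | 3 | $H_0$ on $\theta^4,\theta^5$ | $\mathfrak g\oplus U\oplus\theta^4\theta^5\mathfrak g$ |
| 4d $\mathcal N=1$ | 2 | torus of $\mathrm{SL}_3$ | $\mathfrak g\oplus\theta^5R\oplus\theta^3\theta^4R^*\oplus\theta^3\theta^4\theta^5\mathfrak g$ |
| 2d $(2,0)$ | 1 | torus of $\mathrm{SL}_4$ | $\mathfrak g\oplus\theta^5R\oplus\theta^2\theta^3\theta^4R^*\oplus\theta^2\theta^3\theta^4\theta^5\mathfrak g$ |
| 2d $(4,0)$ | 1 | $\mathrm{SL}_2$ on $\theta^2,\theta^3$, times $H_0$ | $(\mathfrak g\oplus U\oplus\theta^4\theta^5\mathfrak g)\otimes\mathbb C[\theta^2\theta^3]$ |

The last column follows by comparing characters. For $H_0$ one also uses that $(\mathbb C^2\otimes\mathbb C^2)^{H_0}$ is a line, so the copy of $U$ is linear in $\theta^4,\theta^5$. The bracket on that copy is the moment map, by invariance of $\kappa$. Only $\hat{\mathfrak g}_0$ and $\hat{\mathfrak g}_{\pm1}$ occur, so the invariants are finite-dimensional and the pairing on them is nondegenerate.

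The space $V^H$ has dimension $2m$. The space of supercharges is $\Sigma=S_+^H$, of dimension $16,8,4,2,4$ respectively.

We identify the complexified tangent space of $M$ with a nondegenerate subspace $W\subset V^H$. For $u\in V$, let $\partial_u$ be the derivative along the orthogonal projection of $u$ to $W$. This accounts for all dimensional reductions at once. A nonzero $Q\in\Sigma$ is **square-zero** if $\partial_v=0$, where $v=\frac12\Gamma(Q,Q)$.

### 2.3. A Normal Form

**Lemma 2.2.** *Let $0\ne Q\in\Sigma$. After exchanging $R$ and $R^*$ if necessary, there is a frame in which $H$ acts as above and*
$$Q=1+q,\qquad q=\iota_v\vartheta,\qquad v=\tfrac12\Gamma(Q,Q)\in L^H.$$

*Proof.* The space $\Sigma$ is spanned by invariant monomials. Choose one, $\theta^I$, which occurs in $Q$. Exchange $e_i$ and $f^i$ for $i\in I$, take this term of $Q$ as the new vacuum, and rescale $e_1,f^1$ so that $(1,\vartheta)=1$.

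The set $I$ contains all or none of the indices on which a given factor of $H$ acts. So that factor now acts by the same representation or by its dual. For $\mathrm{SL}_2$ and $H_0$ the two are isomorphic. For a torus, dualizing exchanges $R$ and $R^*$.

Now $Q=1+\beta+q'$ with invariant forms $\beta$ and $q'$ of degrees 2 and 4. Thus $Q=e^\beta(1+q)$, where $q=q'-\beta^2/2$. The element $e^\beta\in\mathrm{Spin}(V)$ commutes with $H$, and we transport the frame by it. Finally write $q=\iota_v\vartheta$ with $v\in L^H$. Then $(Q,\gamma(f^i)Q)=2v^i$ and $(Q,\gamma(e_i)Q)=0$, so $\Gamma(Q,Q)=2v$. ∎

## 3. Supersymmetric Yang–Mills Theories

### 3.1. The Twisted Action

**Fields:** The BRST fields are functions on $M$ of the following kinds.

- A gauge field $A$ with values in $(V^*\otimes\hat{\mathfrak g})^H$.
- A fermion $\lambda$ with values in $\Pi(S_+\otimes\hat{\mathfrak g})^H$.
- A ghost $c$ with values in $\hat{\mathfrak g}^H[1]=\mathfrak g[1]$.

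Let $\nabla_u=\partial_u+[A(u),-]$, and let $F$ be its curvature. For dual bases $u_k,u^k$ of $V$ put
$$D=\gamma(u^k)\nabla_{u_k},\qquad \gamma(F)=\tfrac12F(u_k,u_l)\gamma(u^k)\gamma(u^l),\qquad (F,F)=\tfrac12\kappa\big(F(u_k,u_l),F(u^k,u^l)\big).$$
For $\Lambda\otimes\hat{\mathfrak g}$-valued fields write $\langle s,s'\rangle=T\kappa(s,s')$ and $(s,s')=\langle s^t,s'\rangle$.

**Definition 3.1.** For $Q\in\Sigma$ and $v=\frac12\Gamma(Q,Q)$, the **twisted action** is $S^Q=S_0+\Theta(\delta)+S_2$, where
$$\begin{gathered}
S_0=-\tfrac14(F,F)-\tfrac12(\lambda,D\lambda),\qquad S_2=-\tfrac12(\lambda^*,\gamma(v)\lambda^*)+\tfrac14\kappa\big((Q,\lambda^*),(Q,\lambda^*)\big),\\
\delta c=\tfrac12[c,c]+A(v),\qquad\delta A(u)=-\nabla_uc-(Q,\gamma(u)\lambda),\qquad\delta\lambda=[c,\lambda]+\gamma(F)Q.
\end{gathered}$$

For trivial $H$ this is the usual action [BBOW], [ESW, §3.1], up to signs and normalizations of the fields and of $Q$. We do not assume that it satisfies the master equation; this will be Corollary 3.8.

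### 3.2. Coupling to Matter Multiplets

For nontrivial $H$, the components of the fields in $\hat{\mathfrak g}_0$ form the vector multiplet $(A,\lambda,c)$ in dimension $2m$. The components in $\hat{\mathfrak g}_{\pm1}$ are scalars $\phi$ and fermions $\psi$. By the table in Section 2.2 they take the following values, where $S_\pm$ now denote the spinors in dimension $2m$.

| Supersymmetry | $\phi$ | $\psi$ |
|---|---|---|
| 6d $(1,0)$ | $\mathbb C^2\otimes U$ | $S_-\otimes U$ |
| 4d $\mathcal N=1$ | $R\oplus R^*$ | $S_-\otimes R\oplus S_+\otimes R^*$ |
| 2d $(2,0)$ | $R\oplus R^*$ | $S_-\otimes(R\oplus R^*)$ |
| 2d $(4,0)$ | $\mathbb C^2\otimes U$ | $S_-\otimes(U\oplus U)$ |

These are the hypermultiplets and the chiral multiplets.

Substitute $A+\phi$ and $\lambda+\psi$ into Definition 3.1. Terms with an odd number of matter fields vanish, because $\kappa$ has degree zero. With $F_\phi=\frac12[\phi,\phi]$, we obtain the action of the vector multiplet plus
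$$\begin{aligned}
&-\tfrac14(d_A\phi,d_A\phi)-\tfrac12(\psi,D\psi)-(\psi,[\gamma(\phi),\lambda])-\tfrac14(F_\phi,F_\phi)\\
&+(\phi^*,[c,\phi]-\Gamma(Q,\psi))+(\psi^*,[c,\psi]+\gamma(d_A\phi)Q)+(\lambda^*,\gamma(F_\phi)Q)-\tfrac12(\psi^*,\gamma(v)\psi^*).
\end{aligned}$$
This is the standard gauged linear sigma model. Equation (4) below shows that the potential $(F_\phi,F_\phi)$ involves only the $\mathfrak g$-valued moment maps.

**Remark 3.2.** Up to normalization, these are the terms of [ESW, §3.2] together with the two D-terms, which contain $F_\phi$. The D-terms are not printed in the first arXiv version of [ESW]. They belong to the standard theory, and $(\lambda^*,\gamma(F_\phi)Q)$ is what produces the moment map in $U/\!/\mathfrak g$.

### 3.3. The Splitting Theorem

Fix a frame as in Lemma 2.2. We do not assume that $Q$ squares to zero. Write $\nabla_i=\nabla_{e_i}$ and $\nabla^i=\nabla_{f^i}$, and likewise $\partial_i$, $A_i$ and $A^i$. Then
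$$D=X+Y,\qquad X=\theta^i\nabla_i,\qquad Y=\iota_i\nabla^i.$$

Decompose the fields by degree in $\theta$:
$$x=\theta^iA_i,\qquad y=A^i\iota_i\vartheta,\qquad\lambda=\chi+B+\rho,\qquad\lambda^*=\rho^*-B^*+h\vartheta.$$
Here $\chi,B,\rho$ have degrees $0,2,4$, and $\rho^*,B^*$ have degrees $1,3$. Define the antifields $c^*,x^*,y^*$, of degrees $5,4,1$, so that
$$\Theta(\delta)=\langle c^*,\delta c\rangle+\langle x^*,\delta x\rangle+\langle y^*,\delta y\rangle+\kappa(h,\delta\chi)+\langle B^*,\delta B\rangle+\langle\rho^*,\delta\rho\rangle.$$
A variation $\delta$ acts on coefficients, so it anticommutes with $\theta^i$ and $\iota_i$.

We also need the following components of the curvature:
$$F_+=\tfrac12\theta^i\theta^jF(e_i,e_j),\qquad N=\tfrac12F(f^i,f^j)\,\iota_i\iota_j\vartheta,\qquad\mu=F(e_i,f^i).$$

The sum $\mathcal A=c+x+B+B^*+x^*+c^*$ is a general odd function with values in $(\Lambda\otimes\hat{\mathfrak g})^H$. Its Chern–Simons action is
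$$\begin{aligned}
S_{\rm CS}&=\tfrac12\langle\mathcal A,(\theta^i\partial_i+\iota_v)\mathcal A\rangle+\tfrac16\langle\mathcal A,[\mathcal A,\mathcal A]\rangle\\
&=\tfrac12\langle B,XB\rangle+\tfrac12\langle B^*,\iota_vB^*\rangle\\
&\quad+\langle c^*,\tfrac12[c,c]+\iota_vx\rangle+\langle x^*,Xc+\iota_vB\rangle+\langle B^*,F_++[c,B]\rangle.
\end{aligned}\tag{3}$$

**Theorem 3.3.** *There is a canonical transformation which takes $S^Q$ to $S_{\rm CS}+S_{\rm free}$, where*
$$S_{\rm free}=\langle y^*,\tau\rangle-\langle\tau^*,\partial_vy\rangle+\tfrac14\kappa(h,h)-\kappa(\chi,\partial_v\chi)$$
*and $\tau$ is a new field replacing $\rho$. The transformation and its inverse are polynomial in $v$, in the fields and in their derivatives.*

We prove this in four lemmas. Every expression below is $H$-equivariant, so the proof is the same for all $H$.

**Lemma 3.4.** *The following identities hold.*

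(a) *For odd $s,s'$ we have*
$$\langle s,Xs'\rangle=\langle s',Xs\rangle,\qquad\langle s,\iota_vs'\rangle=\langle s',\iota_vs\rangle,\qquad\langle s,Ys'\rangle=-\langle s',Ys\rangle.$$

(b) *For a one-form $\eta$ of total parity $|\eta|$ we have $q\eta=-(-1)^{|\eta|}(\iota_v\eta)\vartheta$.*

(c) *We have $\langle N,\iota_vN\rangle=0$ and*
$$-\tfrac14(F,F)=\langle N,F_+\rangle+\tfrac14\kappa(\mu,\mu).\tag{4}$$

*Proof.* For (a), integrate by parts. The operators $X$ and $\iota_v$ are odd derivations. Each summand of $Y$ is a composite of two derivations, which produces one more sign. Part (b) follows from $\theta^i\iota_j\vartheta=\delta^i_j\vartheta$.

For (c), the form $\kappa(F\wedge F)$ is the differential of the Chern–Simons form, so each of its components vanishes as a local functional. The expression $\langle N,\iota_vN\rangle$ is a combination of such components. Next put
$$p=\kappa\big(F(e_i,e_j),F(f^i,f^j)\big),\qquad p'=\kappa\big(F(e_i,f^j),F(f^i,e_j)\big).$$
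Then $(F,F)=p+p'$ and $\langle N,F_+\rangle=-\frac12p$. The sum of the components of $\kappa(F\wedge F)$ along $(e_i,e_j,f^i,f^j)$ gives $p-\kappa(\mu,\mu)-p'=0$. These three relations imply (4). ∎

Write $\delta=\delta_{\rm gauge}+\delta_Q$, where $\delta_{\rm gauge}$ is the value of $\delta$ at $Q=0$.

**Lemma 3.5.** *After the cotangent lift of the change of variables $\sigma=\rho+\chi q$, we have*
$$\begin{gathered}
S_2=\tfrac12\langle B^*,\iota_vB^*\rangle+\tfrac14\kappa(h,h),\\
\delta_Qc=\iota_vx,\qquad\delta_Qx=\iota_vB,\qquad\delta_Qy=\sigma,\\
\delta_Q\chi=-\tfrac12\mu,\qquad\delta_QB=F_++\iota_vN,\qquad\delta_Q\sigma=-F(v,f^j)\iota_j\vartheta,
\end{gathered}$$
*and*
$$\begin{aligned}
S_0={}&\langle N,F_+\rangle+\tfrac14\kappa(\mu,\mu)+\tfrac12\langle B,XB\rangle-\langle\chi,X\sigma\rangle+\langle B,Y\sigma\rangle\\
&-\kappa(\chi,\nabla_v\chi)+\kappa(\chi,Y\iota_vB).
\end{aligned}$$

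*Proof.* **The quadratic term.** Put $r=\iota_v\rho^*$. By Lemma 3.4,
$$(Q,\lambda^*)=h+r,\qquad(\lambda^*,\gamma(v)\lambda^*)=2\kappa(h,r)-\langle B^*,\iota_vB^*\rangle.$$
Hence $S_2=\frac12\langle B^*,\iota_vB^*\rangle+\frac14\kappa(h-r,h-r)$. On the other hand,
$$\langle\rho^*,\delta\rho\rangle+\kappa(h,\delta\chi)=\langle\rho^*,\delta\sigma\rangle+\kappa(h-r,\delta\chi).$$
So $h-r$ is the new antifield of $\chi$, and we rename it $h$.

**The vector field.** Write $\rho=\rho^j\iota_j\vartheta$, and similarly for $\sigma$. The coefficients $\rho^j$ and $\chi$ are odd, so
$$\delta_QA^i=-T(\theta^i\rho+q\theta^i\chi)=\rho^i+\chi v^i=\sigma^i,\qquad\delta_QA_i=-T(q\,\iota_iB)=-\iota_i\iota_vB.$$
Thus $\delta_Qy=\sigma$ and $\delta_Qx=-\theta^i\delta_QA_i=\iota_vB$. Next,
$$\gamma(F)=F_++\big(\theta^i\iota_jF(e_i,f^j)-\tfrac12\mu\big)+\tfrac12F(f^i,f^j)\iota_i\iota_j.$$
Using $\theta^i\iota_j=\delta^i_j-\iota_j\theta^i$, we find
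$$\gamma(F)1=-\tfrac12\mu+F_+,\qquad\gamma(F)q=\iota_vN+\tfrac12\mu q-F(v,f^j)\iota_j\vartheta.$$
Sorting by degree gives $\delta_Q\chi$, $\delta_QB$ and $\delta_Q\rho$. The terms $\pm\frac12\mu q$ cancel in $\delta_Q\sigma$.

**The action.** The bosonic part is (4). Since $\lambda^t=\chi-B+\rho$, Lemma 3.4(a) gives
$$-\tfrac12(\lambda,D\lambda)=\tfrac12\langle B,XB\rangle-\langle\chi,X\rho\rangle+\langle B,Y\rho\rangle.$$
Substitute $\rho=\sigma-\chi q$ and use
$$X(\chi q)=-(\nabla_v\chi)\vartheta,\qquad\langle B,Y(\chi q)\rangle=-\langle\chi,qYB\rangle=-\kappa(\chi,Y\iota_vB).$$
This gives the stated formula. ∎

For this $S_2$, formula (1) says that a shift by $\Psi$ subtracts $\iota_v\nabla_B\Psi$ from $\delta B$ and subtracts $\frac12\nabla_\chi\Psi$ from $\delta\chi$. It changes nothing else in $\delta$.

**Lemma 3.6.** *The shift by $\Psi=\langle B,N\rangle-\kappa(\chi,\mu)$ results in*
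$$S_0=\tfrac12\langle B,XB\rangle-\kappa(\chi,\nabla_v\chi),\qquad\delta B=F_++[c,B],\qquad\delta\chi=[c,\chi].$$

*Proof.* We have $\nabla_B\Psi=N$ and $\nabla_\chi\Psi=-\mu$. This gives the last two formulas, and also $S_2(\nabla\Psi)=\frac14\kappa(\mu,\mu)$ by Lemma 3.4(c).

The functional $\Psi$ is gauge invariant, so $\delta\Psi=\delta_Q\Psi$. By Lemma 3.5,
$$\delta_QN=-Y\sigma,\qquad\delta_Q\mu=\nabla_i\sigma^i+Y\iota_vB,\qquad X\sigma=-(\nabla_i\sigma^i)\vartheta.$$
Therefore
$$\begin{aligned}
\delta\Psi&=\langle N,\delta_QB\rangle-\langle B,\delta_QN\rangle-\kappa(\delta_Q\chi,\mu)+\kappa(\chi,\delta_Q\mu)\\
&=\langle N,F_+\rangle+\langle B,Y\sigma\rangle+\tfrac12\kappa(\mu,\mu)-\langle\chi,X\sigma\rangle+\kappa(\chi,Y\iota_vB).
\end{aligned}$$
In $S_0-\delta\Psi+S_2(\nabla\Psi)$, everything cancels except the two stated terms. ∎

At this point the action contains all the terms of (3). It remains to decouple the other fields from $c$ and $x$.

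**Lemma 3.7.** *The shift by $\Psi'=\kappa(\chi,[c,\chi])$, followed by the cotangent lift of $\tau^j=\sigma^j-\nabla^jc$, results in $S_{\rm CS}+S_{\rm free}$, where $\tau=\tau^j\iota_j\vartheta$.*

*Proof.* Since $\nabla_\chi\Psi'=2[c,\chi]$, the shift makes $\delta\chi=0$. Also
$$\delta\Psi'=\kappa\big(\tfrac12[c,c]+A(v),[\chi,\chi]\big)+2\kappa([c,\chi],[c,\chi]),\qquad S_2(\nabla\Psi')=\kappa([c,\chi],[c,\chi]).$$
The Jacobi identity gives $\frac12\kappa([c,c],[\chi,\chi])+\kappa([c,\chi],[c,\chi])=0$. So the shift adds
$$-\kappa(A(v),[\chi,\chi])=\kappa(\chi,[A(v),\chi])$$
to $S_0$. This turns $-\kappa(\chi,\nabla_v\chi)$ into $-\kappa(\chi,\partial_v\chi)$.

By definition $\delta A^j=\tau^j$, and
$$\begin{aligned}
\delta\tau^j&=[c,\sigma^j]-F(v,f^j)-[c,\tau^j]-\nabla^j\big(\tfrac12[c,c]+A(v)\big)\\
&=-F(v,f^j)-\nabla^jA(v)=-\partial_vA^j.
\end{aligned}$$
The change of variables does not involve $B$ or $\chi$, so it fixes $B^*$, $h$ and $S_2$. It also fixes $S_0$, which no longer contains $\sigma$. Comparison with (3) proves the lemma, and with it Theorem 3.3. ∎

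**Corollary 3.8.** *The Hamiltonian vector field of $S^Q$ squares to $-\partial_v$ for every $Q\in\Sigma$.*

*Proof.* Both sides are polynomial in $Q$, so we may assume $Q\neq0$ and apply Theorem 3.3. The vector field of $S_{\rm CS}$ is $\mathcal A\mapsto(\theta^i\partial_i+\iota_v)\mathcal A+\frac12[\mathcal A,\mathcal A]$. Its square is $-(\theta^i\partial_i+\iota_v)^2=-\partial_v$.

The vector field of $S_{\rm free}$ is the cotangent lift of $y\mapsto\tau\mapsto-\partial_vy$, together with $\chi\mapsto\frac12h$ and $h\mapsto-2\partial_v\chi$. It has the same square. Finally, the transformation commutes with translations. ∎

Expanded in powers of $Q$, this is the Maurer–Cartan equation for the $L_\infty$ action of the supertranslation algebra. In particular, $S^Q$ satisfies the master equation when $Q$ squares to zero.

# Part II. Classification of Twists

## 4. The Twist by an Arbitrary Supercharge

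### 4.1. The Twisted Theory

Let $Q=1+\iota_v\vartheta$ be square-zero. Put $I=L\cap W$ and $L_0=L\cap W^\perp$. Then $v\in L_0$.

The space $I$ is isotropic and the metric on $M$ is definite. Hence $W=I\oplus\bar I\oplus W_0$, where $W_0=(I\oplus\bar I)^\perp$ is real. This identifies $M$ with $\mathbb C^a\times\mathbb R^b$, where $a=\dim I$ and $I$ is spanned by the vectors $\partial/\partial\bar z^j$.

Since $L=L^\perp$, the projection of $L$ to $W$ has image $I^\perp=I\oplus W_0$ and kernel $L_0$. Choose the basis of $L^H$ so that $e_1,\dots,e_{a+b}$ project to the coordinate vector fields spanning $I\oplus W_0$ and the other $e_i$ lie in $L_0$. This only rescales the constant volume form in the pairing. Now $\theta^1,\dots,\theta^{a+b}$ are the one-forms $d\bar z^j$ on $\mathbb C^a$ and the coordinate one-forms on $\mathbb R^b$, and $\theta^i\partial_i=\bar\partial+d_{\rm dR}$.

**Theorem 4.1.** *The twist by $Q$ is perturbatively equivalent to the generalized Chern–Simons theory*
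$$\mathrm{Map}\big(\mathbb C^a\times\mathbb R^b_{\rm dR},B\mathfrak k\big),\qquad\mathfrak k=\big((\Lambda[\theta^{a+b+1},\dots,\theta^5]\otimes\hat{\mathfrak g})^H,\ \iota_v\big).$$
*The equivalence is linear in the fields and polynomial in $v$.*

*Proof.* Since $\partial_v=0$, we have $S_{\rm free}=\langle y^*,\tau\rangle+\frac14\kappa(h,h)$. Its differential is an invertible bundle map on each of the pairs $(\tau,y)$, $(y^*,\tau^*)$ and $(h,\chi)$, so its complex is acyclic. The inclusion of the summand $S_{\rm CS}$ is therefore a perturbative equivalence. Compose it with the transformation of Theorem 3.3.

Each nonlinear term in the four substitutions contains $y$, $\chi$ or $\tau^*$. These vanish on the summand, so the composite is linear. ∎

**Corollary 4.2.** *If $v=0$, then $Q$ has $a+b$ invariant directions. If $v\ne0$, then $Q$ is topological and the twist is perturbatively trivial.*

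*Proof.* The invariant directions are the projection of $\Gamma(Q,\Sigma)$ to $W$. Their orthogonal complement is $\{u\in W:\gamma(u)Q=0\}$.

For $v=0$ the annihilator of $Q$ in $V$ is $L$, so there are $d-a=a+b$ invariant directions. For $v\neq0$, write $u=w+\eta$ with $w\in L$ and $\eta\in L^\vee$. The components of $\gamma(u)Q$ in degrees 1 and 3 are $\eta$ and $\iota_w\iota_v\vartheta$. So the annihilator is $\mathbb Cv$, which meets $W$ trivially.

Finally, if $v\ne0$, choose an $H$-invariant one-form $\eta$ with $\iota_v\eta=1$. Multiplication by $\eta$ is a contracting homotopy for $\theta^i\partial_i+\iota_v$. ∎

This proves part 1 of the Main Theorem.

### 4.2. Gradings and Twisting Homomorphisms

For a pure supercharge we are free to choose $L^\vee$. Let $L_0^\vee\subset W^\perp$ be an $H$-stable isotropic space dual to $L_0$. Let $W_0'$ be the orthogonal complement of $L_0\oplus L_0^\vee$ in $W^\perp$. The space $L\cap(W_0\oplus W_0')$ is maximal isotropic and meets neither summand, so it is the graph of an anti-isometry $\varphi\colon W_0\to W_0'$. Thus
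$$L=I\oplus\mathrm{graph}(\varphi)\oplus L_0,\qquad\text{and we take}\qquad L^\vee=\bar I\oplus\mathrm{graph}(-\varphi)\oplus L_0^\vee.\tag{5}$$
Conversely, (5) produces a pure supercharge whenever $2a+b=d$ and $a+b\le m$, after a reflection of $W$ if the chirality is wrong. These pairs $(a,b)$ are exactly the ones in the table.

The group $\mathrm U(a)\times\mathrm{SO}(b)\times\mathrm{GL}(L_0)$ acts on $V$ preserving $W$, $L$ and $L^\vee$, with $\mathrm{SO}(b)$ acting on both $W_0$ and $W_0'$. We may therefore prescribe freely how the variables $\theta^{a+b+1},\dots,\theta^5$ transform. We call these variables the **generators**.

**Proposition 4.3.** *Let $Q=1+\iota_v\vartheta$ in the frame (5), with $v\in L_0^H$.*

(a) *Let $G\to\mathrm U(a)\times\mathrm{SO}(b)$ be a group acting on the generators and on $(\hat{\mathfrak g},\kappa)$. Suppose it commutes with $H$ and fixes $v$ and $\vartheta$. Then its action on $W^\perp$ and $\hat{\mathfrak g}$ is a twisting homomorphism, and the equivalence of Theorem 4.1 is $G$-equivariant.*

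(b) *Give $\theta^1,\dots,\theta^{a+b}$ degree 1. Assign integer degrees to the generators and to $(\hat{\mathfrak g},\kappa)$, compatibly with $H$. Suppose that $\vartheta$ has degree 3, that $\iota_v$ has degree 1, and that $H$-invariant elements of order $k$ in $\theta$ have degree congruent to $k$ modulo 2. Then the equivalence is $\mathbb Z$-graded for an R-symmetry $\alpha$ compatible with $Q$.*

*Proof.* (a) The group acts through $\mathrm{SL}(L^\vee)\subset\mathrm{Spin}(V)$, so it fixes $Q$. All the formulas of Section 3.3 are invariant under it.

(b) Let $n_i$ be the degree of $\theta^i$. Let $\alpha$ act on $f^i$ with weight $n_i-1$, on $e_i$ with the opposite weight, and on $\hat{\mathfrak g}$ by its grading. It acts trivially on $W$.

The vacuum has weight $-\frac12\sum(n_i-1)=1$. So the spinor $\theta^J$ has weight $1+\sum_{i\in J}(n_i-1)$. In particular $q$ has weight 1 and $\vartheta$ has weight $-1$. The parity hypothesis says that bosons have even weight and fermions odd weight. Thus $\alpha$ is compatible with $Q$.

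Adding these weights to the untwisted $L_\infty$ degrees $0,1,1$ of $c,x,B$ gives the assigned degrees. The antifields follow by duality, since $\vartheta$ has degree 3.

The variables $\sigma$ and $\tau$ are variations of $y$, hence homogeneous. The functional $\Psi$ is linear in the spinor $\vartheta$. The functional $\Psi'$ is quadratic in $\chi=(\lambda,\vartheta)$ and linear in the ghost. So both have degree $-1$, and the shifts preserve the grading. ∎

The proof applies to any frame in which $G$ and $\alpha$ preserve $L$ and $L^\vee$.

### 4.3. Names of the Orbits

By Corollary 4.2, every orbit in [ES, ESW] which is not topological is pure. Its number of invariant directions determines its row.

A pure topological supercharge has $a=0$ and $b=d$, so it exists only if $d\le m$. By Witt's theorem applied to (5), all such supercharges are conjugate up to scale under R-symmetry. For four supercharges, this includes the reflection which exchanges the two chiralities. They form the orbit obtained by reducing the twist in dimension $2m$ along all of its holomorphic directions. This orbit is called "rank 4" for $d=5$, "rank $(2,2)$ special" (or $s=1$) for $d=4$, and the B-twist for $d=3,2$.

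All other topological orbits are impure. These are the entries marked perturbatively trivial in [ESW].

## 5. The Individual Twists

We now choose the data of Proposition 4.3 and identify $\mathfrak k$. Unless stated otherwise, $G=\mathrm{MU}(a)\times\mathrm{Spin}(b)$, and $\hat{\mathfrak g}$ has degree zero and trivial $G$-action.

The symbols $\eta_\pm$ denote invariant generators of degree $\pm1$. Their effect on the target is given by (2). Generators $dz^1,\dots,dz^a$ have degree 1 and transform as $(1,0)$-forms. They replace $\mathbb C^a$ by $\mathbb C^a_{\rm Dol}$.

Most rows have a distinguished generator $\varepsilon$. Its degree and character are forced by the requirement that $\vartheta$ be invariant of degree 3.

**Lemma 5.1.** *Let $v=0$, and let $\mathfrak k_0\subset\mathfrak k$ consist of the elements which do not involve $\varepsilon$. Then the twist is $T^*[-1]\mathrm{Map}(Z,B\mathfrak k_0)$, with $\mathrm{Sect}$ in place of $\mathrm{Map}$ where powers of $\mathcal K$ occur.*

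*Proof.* The elements divisible by $\varepsilon$ form an abelian ideal complementary to the subalgebra $\mathfrak k_0$. Both are isotropic, so the invariant pairing identifies the ideal with the shifted coadjoint module of $\mathfrak k_0$. ∎

For the families, let $e\in L_0$ be dual to a generator of degree $-1$ and put $Q_t=1+t\,\iota_e\vartheta$. Then $\iota_v$ is $t$ times the derivative in that generator. By (2) and Theorem 4.1, the twist is a Hodge family. It is equivariant for the subgroup of $G$ which fixes $e$.

### 5.1. Sixteen Supercharges

In row 1 there are no generators, so $\mathfrak k=\mathfrak g$. The form $\vartheta$ is invariant under $\mathrm{SU}(a)\times\mathrm{Spin}(b)$. It has degree 5, so the theory is only $\mathbb Z/2$-graded.

In the other rows we make the following choices.

| Row | Generators besides $\varepsilon$ | Degree of $\varepsilon$ | Character of $\varepsilon$ |
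|---|---|---|---|
| 2 | none | $-1$ | $\mathcal K$ |
| 3 | $\eta_+$ | $-1$ | $\mathcal K$ |
| 4 | $dz$ | $-1$ | trivial |
| 5 | $dz^1,dz^2$ | $-1$ | trivial |
| 6 | $dz,\eta_+$ | $-1$ | trivial |
| 7 | $\eta_+,\eta_+'$ | $-1$ | trivial |
| 8 | $dz,\eta_+,\eta_-$ | $1$ | trivial |

All degrees are odd, so the parity hypothesis holds. Lemma 5.1 gives the pure twists; in row 7 we use $B\mathfrak g[\eta_+,\eta'_+]=T^*(\mathfrak g/\mathfrak g)$. Taking $e$ dual to $\varepsilon$ gives the families. In row 3 with $a=0$, applying Lemma 5.1 to $\eta_+$ also writes the family as $T^*[-1]\mathrm{Map}(\mathbb R^3_{\rm dR},B\mathfrak g_{\rm Hod})$.

These are the families of supercharges used in [ESW], with one exception. Their rank $(2,1)$ family in dimension 4 is $e^\beta Q_t$, where $Q_t$ is the family of row 5 and $\beta=d\bar z^2dz^2$. The frame of row 5 transported by $e^\beta$ is still preserved by $\mathrm{Spin}(2)\times\mathrm{Spin}(2)$ and by $\alpha$. It has $a=1$, $b=2$ and generators $dz^1,\varepsilon$. So row 4 applies to this family too.

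### 5.2. Eight Supercharges

Let $\theta^4,\theta^5$ have degree 1 and transform as $\mathcal K^{1/2}$. By Section 2.2 they contribute the target $\mathcal U$.

- In row 9 there are no other generators, and we obtain $\mathrm{Sect}(Z,\mathcal U)$ as a $\mathbb Z/2$-graded theory.
- In row 10 there is also an invariant $\varepsilon$ of degree $-1$. This gives the pure twist and the family. Giving $\theta^4,\theta^5$ degree $1-2n$ and $\varepsilon$ degree $4n-1$ replaces $U$ by $U[2n]$ in the pure twist.
- In row 11 the other generators are $\eta_-$ and an invariant $\varepsilon$ of degree 1.

If $U=R\oplus R^*$, we can regrade row 9. Give $\theta^4,\theta^5$ degree 0. Give $R$ degree 1 and character $\mathcal K^{-1/2}$, and give $R^*$ the opposite degree and character. Then
$$\mathfrak k=(\mathfrak g\oplus R[-1])\oplus\mathcal K\otimes(\mathfrak g^*\oplus R^*[1]).$$
The first summand is a subalgebra and the second is the abelian ideal dual to it. So the twist is $T^*[-1]\mathrm{Map}(Z,R/\mathfrak g)$.

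### 5.3. Four Supercharges

Take $\varepsilon=\theta^3$, with character $\mathcal K$, and let $\theta^4,\theta^5$ be invariant of degree 1. The invariants of Section 2.2 which do not involve $\varepsilon$ are $\mathfrak g\oplus\theta^5R$. This is the target $R/\mathfrak g$.

- In row 12 there are no other generators, and $\varepsilon$ has degree $-1$.
- In row 13 there is also $\eta_-$, and $\varepsilon$ has degree 1. Taking $e$ dual to $\eta_-$ gives the family. Its differential preserves both summands in Lemma 5.1, so the family remains of cotangent type.

### 5.4. Chiral Supersymmetry in Dimension 2

Here $W=V^H$, so a square-zero supercharge has $v=0$, $a=1$ and $b=0$.

In row 14, let $\theta^4,\theta^5$ be as in Section 5.2 and let $\theta^2,\theta^3$ be invariant of degree 0. The latter occur only through the product $\theta^2\theta^3$. So the parity hypothesis holds, and Lemma 5.1 with $\varepsilon=\theta^2$ gives $T^*[-1]\mathrm{Sect}(\mathbb C,\mathcal U)$.

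In row 15, take $\varepsilon=\theta^2$, of degree $-1$ and character $\mathcal K$. Let $\theta^3,\theta^4,\theta^5$ be invariant of degree 1. Then $\mathfrak k_0=\mathfrak g\oplus\theta^5R$, and we obtain $T^*[-1]\mathrm{Map}(\mathbb C,R/\mathfrak g)$.

The $(\mathcal N,0)$ theory of row 16 is given by the formulas of Definition 3.1 in dimension 2, with $\Sigma=S_+\otimes\mathbb C^{\mathcal N}$. A square-zero supercharge is a null vector in $\mathbb C^{\mathcal N}$, and we choose a hyperbolic plane containing it. Let $\tilde\lambda$ be the component of the fermion orthogonal to this plane. Then $S^Q$ is the twisted $(2,0)$ action with $R=0$, plus
$$-\tfrac12(\tilde\lambda,D\tilde\lambda)+(\tilde\lambda^*,[c,\tilde\lambda]).$$
On spinors of this chirality, $D$ is $\bar\partial+[x,-]$. The extra terms therefore involve no fields besides $\tilde\lambda$, $\tilde\lambda^*$, $c$ and $x$. The four substitutions of Section 3.3 fix all of these, so Theorem 3.3 holds with the extra terms added to $S_{\rm CS}$.

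Use the grading and twisting homomorphism of row 15, acting trivially on $\mathbb C^{\mathcal N-2}$. The twist is then holomorphic BF theory coupled to free fermions $\tilde\lambda$ with values in $\mathfrak g^{\mathcal N-2}\otimes\mathcal K^{1/2}$. This completes the proof of the Main Theorem. ∎

**Remark 5.2.** The last theory is the one described in words in the tables of [ESW], and its action is the one displayed in their proof. They denote it by $T^*[-1]\mathrm{Sect}(\mathbb C,(\mathfrak g^{\mathcal N-2}\otimes\mathcal K^{1/2})/\mathfrak g)$. In that notation the fermions must not be doubled, as comparison with row 14 for $U=0$ confirms.
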